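\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Cooking Theorem]{A short proof of the Cooking Theorem for real algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of C.~Arnal's Cooking Theorem, which turns families of real algebraic hypersurfaces in $\PP^1,\ldots,\PP^{n-1}$ into a family in $\PP^n$ and bounds its asymptotic Betti numbers from below. The whole statement is recovered, including the preservation of asymptotic maximality and of combinatorial patchworking.

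The hypersurfaces come from one explicit Viro polynomial, and their cycles are counted by the rank of the mod $2$ intersection pairing. The hardest step of the original proof then reduces to the fact that the core of a M\"obius band has self-intersection $1$. We also shorten the passage from the theorem to its two applications.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SecIntro}

The purpose of this article is to simplify the proof of a theorem of C.~Arnal \cite{Arnal}. It concerns a question that descends from Hilbert's sixteenth problem: how large can the Betti numbers of a real projective hypersurface be?

All homology has coefficients in $\Z_2$, and $b_*=\sum_i b_i$ is the total Betti number. For a smooth real hypersurface $X\subset\PP^n$ of degree $d$, the Smith--Thom inequality reads
\begin{equation}\label{SmithThom}
b_*(\R X)\leq b_*(\C X)=d^n+\OO(d^{n-1}).
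\end{equation}
As in \cite{Arnal}, $f\overset{n}{\geq}g$ means $f(d)\geq g(d)-\OO(d^{n-1})$, and a family $\{X_d\}_{d\in\NN}$ indexed by the degree is \emph{asymptotically maximal} if $b_*(\R X_d)\overset{n}{\geq}d^n$. The natural benchmark for $b_i(\R X)$ is the Hodge number $h^{i,n-1-i}(\C X)=a_i^nd^n+\OO(d^{n-1})$.

Using O.~Viro's patchworking \cite{Viro}, I.~Itenberg and Viro \cite{IV} built families in every dimension whose Betti numbers have the leading coefficients $a^n_i$. B.~Bertrand \cite{Bertrand} obtained asymptotically maximal families in other toric varieties. Primitive patchworking cannot beat the benchmark, by \cite{IV} and the sharper bounds of A.~Renaudineau and K.~Shaw \cite{RS}. The surfaces of F.~Bihan \cite{Bihan1,Bihan2} and E.~Brugall\'e \cite{Brugalle} do beat it, and Arnal's theorem carries such examples to all dimensions.

Let $S^k_d\subset\R^k$ be the simplex with vertices $0,de_1,\ldots,de_k$. A real polynomial $P$ with Newton polytope $S^k_d$ is \emph{completely nondegenerate} if its truncation to each face of $S^k_d$, the whole simplex included, has no singular zero in $(\C^*)^k$. This is a generic condition. We write $V_{\R\PP^k}(P)$ for the real part of the projective hypersurface defined by $P$.

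\begin{thm}[Cooking Theorem, {\cite[Theorem 1.1]{Arnal}}]\label{Cooking}
Fix $n\geq2$. For each $1\leq k\leq n-1$, take completely nondegenerate real polynomials $\{P^k_d\}_{d\in\NN}$ with Newton polytopes $S^k_d$, and numbers $x^k_0,\ldots,x^k_{k-1}\geq0$ with
$$b_i(V_{\R\PP^k}(P^k_d))\overset{k}{\geq}x^k_i\,d^k .$$
Put $x^k_i=0$ for all other $i$. One can find completely nondegenerate real polynomials $\{Q^n_d\}_{d\in\NN}$ with Newton polytopes $S^n_d$ that satisfy, for $0\leq i\leq n-1$,
\begin{equation}\label{MainFormula}
b_i(V_{\R\PP^n}(Q^n_d))\overset{n}{\geq}\frac1n\Big(x^{n-1}_i+x^{n-1}_{i-1}+\sum_{k=1}^{n-2}\sum_{j=0}^{i-1}x^k_j\,x^{n-1-k}_{i-1-j}\Big)d^n .
\end{equation}
The new family is asymptotically maximal whenever all the given families are. If all the $P^k_d$ are obtained by combinatorial patchworking, the $Q^n_d$ can be taken to be so as well.
\end{thm}

The $P^k_d$ are called the \emph{ingredients}. The only earlier proof that we know of is Arnal's. It builds a convex triangulation of $S^n_d$ by successive refinements and glues charts by Viro's theorem. It then uses Alexander duality to equip the cycles of the ingredients with linked ``axes'', and suspends and joins cycles and axes by hand. The proof for joins, the longest one, is deferred to the thesis \cite{ArnalThesis}. We make three changes.
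\begin{enumerate}
\item We estimate the rank of the intersection pairing of the hypersurface itself. This rank can only grow under open embeddings, so it does not matter how the pieces of the patchwork are glued. The implicit function theorem replaces charts and axes.
\item The ingredients are placed on blocks that partition the nonzero lattice points of $S^n_d$, and the weights are given by a formula. No triangulation has to be built.
\item A join is a blow-up from which two submanifolds with little homology have been removed. Its cycles are supplied by the K\"unneth formula.
\end{enumerate}

The overall design, with parallel floors, suspensions and joins of complementary faces, is that of Itenberg--Viro and of Arnal. Bihan \cite{Bihan2} also placed arbitrary hypersurfaces on complementary faces, using linear weights close to ours. The rescaling in Lemma~\ref{Patchwork} is the basic step of Viro's method. The rank in (1) is the dimension of what is classically called interior cohomology, and the blow-up in (3) is the usual total space of a pencil.

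Besides textbook topology, the proof of \eqref{MainFormula} and of asymptotic maximality quotes only \eqref{SmithThom}. The last sentence of Theorem~\ref{Cooking} also needs Viro's combinatorial theorem and Hardt's triviality theorem, both recalled below.

Section~\ref{SecViro} contains the form of Viro's method that we use. The polynomial is written down in Section~\ref{SecConstruction}, and Theorem~\ref{Cooking} is proved in Section~\ref{SecBetti}. Section~\ref{SecApplications}, on which that proof does not depend, treats the applications. Section~\ref{SecConclusion} is a closing remark.

\section{Viro's method and the intersection pairing}\label{SecViro}

\subsection{The rank of the intersection pairing}

Our manifolds are smooth and without boundary, but need not be compact. For a manifold $M$, let $\rho_i(M)$ be the rank of the intersection pairing
$$H_i(M)\times H_{\dim M-i}(M)\longrightarrow\Z_2 .$$
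This is a topological invariant. It will always be finite, since we only meet open subsets of semialgebraic manifolds. Put
$$\rho(M)=\sum_i\rho_i(M)q^i,\qquad b(M)=\sum_ib_i(M)q^i .$$
Inequalities and $\OO$-estimates between polynomials in $q$ are meant coefficientwise.

\begin{lemma}\label{Rank}
The polynomial $\rho$ has the following properties.
\begin{enumerate}
\item[(a)] If $M$ is compact, then $\rho(M)=b(M)$.
\item[(b)] $\rho(M\times M')=\rho(M)\rho(M')$.
\item[(c)] If $U_1,\ldots,U_p\subset M$ are open and disjoint, then $\rho(M)\geq\sum_j\rho(U_j)$. Some relatively compact open set $U\subset M$ has $\rho(U)=\rho(M)$.
\item[(d)] If $D\subset M$ is a properly embedded submanifold or a compact subpolyhedron, then $\rho_i(M\setminus D)\geq\rho_i(M)-2b_*(D)$ and $b_*(M\setminus D)\leq b_*(M)+b_*(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Poincar\'e duality and (b) is the K\"unneth formula. Part (c) holds because intersection numbers can be computed in any open set containing the cycles, and finitely many cycles realize the ranks. In (d), the space $H_*(M,M\setminus D)$ has dimension $b_*(D)$, by the Thom isomorphism in the first case and by duality in the second. So the kernel and the cokernel of $H_*(M\setminus D)\to H_*(M)$ have dimension at most $b_*(D)$. Finally, restricting one argument of a pairing to a subspace lowers the rank by at most the codimension of that subspace.
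\end{proof}

\subsection{A patchworking inequality}

Let $T^k=(\R^*)^k$. For a real Laurent polynomial $f$ in $k$ variables, let
$$V(f)=\{z\in T^k: f(z)=0,\ df(z)\neq0\}$$
be the manifold of its nonsingular zeros. Choose a relatively compact open set $U\subset V(f)$ with $\rho(U)=\rho(V(f))$. For small $\delta>0$, the flow of $\nabla f/|\nabla f|^2$ embeds $U\times[-\delta,\delta]$ into a compact subset of $T^k$, and $f$ becomes the second coordinate $v$. We call the image a \emph{collar} of $f$.

Consider now a polynomial $Q=\sum_{\lambda\in\Lambda}c_\lambda z^\lambda$ with support $\Lambda\subset\Z^n$, and a \emph{weight} $\nu:\Lambda\to\R$. A \emph{cell} of $\nu$ is the set $C\subset\Lambda$ on which $\nu+\langle w,\cdot\rangle$ is minimal, for some $w\in\R^n$. We say that $w$ \emph{selects} $C$. Put
$$Q^C=\sum_{\lambda\in C}c_\lambda z^\lambda,\qquad Q_t=\sum_{\lambda\in\Lambda}c_\lambda t^{\nu(\lambda)}z^\lambda\quad(t>0).$$

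\begin{lemma}\label{Patchwork}
\textup{(a)} If $\tilde f$ is close enough to $f$ among the polynomials with exponents in a given finite set, then $\rho(V(\tilde f))\geq\rho(V(f))$.

\textup{(b)} For all small $t>0$ we have $\rho(V(Q_t))\geq\sum_C\rho(V(Q^C))$, where $C$ runs over the cells of $\nu$.
\end{lemma}

\begin{proof}
(a) On a collar of $f$ we have $\partial\tilde f/\partial v>0$, and $\tilde f$ has opposite signs at $v=\pm\delta$. The zeros of $\tilde f$ in the collar therefore form a graph over $U$. This graph is an open subset of $V(\tilde f)$, so Lemma~\ref{Rank}(c) applies.

(b) For each cell $C$, fix a vector $w$ that selects it and let $\kappa$ be the corresponding minimum. Then $t^{-\kappa}Q_t(t^{w_1}z_1,\ldots,t^{w_n}z_n)$ tends to $Q^C$ as $t\to0$. By the proof of (a), $V(Q_t)$ contains an open set $U_{C,t}$ with $\rho(U_{C,t})=\rho(V(Q^C))$, on which $(\log|z_1|,\ldots,\log|z_n|)-(\log t)w$ is bounded independently of $t$. Distinct cells have distinct $w$, so these open sets are disjoint for small $t$. Apply Lemma~\ref{Rank}(c) again.
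\end{proof}

\section{The construction}\label{SecConstruction}

Fix $n\geq2$, a degree $d\geq1$ and the ingredients. Those of degree $0$ are nonzero constants. We add ingredients in zero variables: these are positive constants $P^0_m=\eps_m$, which will later be taken small.

\subsection{Choosing the coefficients}

For $0\leq m\leq d-1$ and $1\leq l\leq n$, put
$$J(m,l)=\begin{cases}\{1,\ldots,l-1\}&\text{if $m$ is even,}\\ \{l+1,\ldots,n\}&\text{if $m$ is odd,}\end{cases}\qquad k(m,l)=|J(m,l)| .$$
For fixed $m$, the number $k(m,l)$ takes each of the values $0,\ldots,n-1$ once. Also, $k(m\pm1,l)=n-1-k(m,l)$.

Write $|\lambda|=\sum_j\lambda_j$. We sort the points $\lambda\in\NN^n$ of the \emph{floor} $|\lambda|=m+1$ by their last nonzero coordinate if $m$ is even, and by their first if $m$ is odd. This partitions the floor into the \emph{blocks}
$$B_{m,l}=\{e_l+\lambda':\ \lambda'\in\NN^n,\ |\lambda'|=m,\ \lambda'_j=0\text{ for }j\notin J(m,l)\cup\{l\}\}.$$
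Each block is a copy of the set of lattice points of $S^{k(m,l)}_m$, and we put the corresponding ingredient on it:
\begin{equation}\label{DefQ}
Q(z)=1+\sum_{m=0}^{d-1}\sum_{l=1}^n z_l^{m+1}\,P^{k(m,l)}_m\big((z_j/z_l)_{j\in J(m,l)}\big).
\end{equation}
For example, if $n=3$ and $m$ is even, the part of degree $m+1$ is
$$\eps_mz_1^{m+1}+z_2^{m+1}P^1_m(z_1/z_2)+z_3^{m+1}P^2_m(z_1/z_3,z_2/z_3).$$
The ingredients have nonzero constant terms, so the support $\Lambda$ of $Q$ contains every point $(m+1)e_l$. Thus $\Lambda$ meets every block, and the Newton polytope of $Q$ is $S^n_d$. From now on we replace each block by its intersection with $\Lambda$.

\subsection{Choosing the weights}

Put
$$h_l(\lambda)=\sum_{j=1}^n|j-l|\,\lambda_j,\qquad g_l(m)=(n-1)\frac{m^3-m}{3}+m\,k(m,l),$$
and define an integer weight by
\begin{equation}\label{DefNu}
\nu(0)=1,\qquad \nu(\lambda)=g_l(m)-h_l(\lambda)\quad\text{for }\lambda\in B_{m,l}.
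\end{equation}

\begin{lemma}\label{Cells}
For $1\leq m\leq d-2$, the following sets are cells of $\nu$:
\begin{itemize}
\item the \emph{suspension} $B_{m-1,l}\cup B_{m,l}\cup B_{m+1,l}$, if $k(m,l)=n-1$;
\item the \emph{join} $B_{m,l}\cup B_{m+1,l}$, if $1\leq k(m,l)\leq n-2$.
\end{itemize}
Moreover, every block is a cell or is the middle block of a suspension.
\end{lemma}

\begin{proof}
Fix $l$. We first show that on the floor $|\lambda|=m+1$ the function $\nu+h_l$ has minimum $g_l(m)$, attained exactly on $B_{m,l}$. Let $\lambda=e_p+\lambda'\in B_{m,p}$. Whenever $\lambda'_j\neq0$ we have
$$|j-p|=k(m,p)-k(m,j),\qquad |j-l|\geq k(m,l)-k(m,j).$$
Hence $h_l(\lambda')-h_p(\lambda')\geq m\,(k(m,l)-k(m,p))=g_l(m)-g_p(m)$. Since $h_l(e_p)-h_p(e_p)=|p-l|$, we get $\nu(\lambda)+h_l(\lambda)\geq g_l(m)+|p-l|$. Equality holds for $p=l$, which proves the claim.

Treat the origin as one more floor, with $B_{-1,l}=\{0\}$ and $g_l(-1)=1$. The second difference of $g_l$ at $m=0$ is $1+k(1,l)>0$. For $m\geq1$ it is
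$$g_l(m+1)-2g_l(m)+g_l(m-1)=4m\,\big(n-1-k(m,l)\big).$$
So $g_l$ is convex on $\{-1,\ldots,d-1\}$. It has a corner at each interior point $m$, unless $m\geq1$ and $k(m,l)=n-1$. Let $I$ be a corner, an endpoint, or a maximal interval on which $g_l$ is affine. For a suitable slope $\kappa$, the sequence $g_l(m)-\kappa(m+1)$ is minimal exactly on $I$. Then $\nu(\lambda)+h_l(\lambda)-\kappa|\lambda|$ is minimal exactly on $\bigcup_{m\in I}B_{m,l}$. This gives all the cells in the statement.
\end{proof}

On $T^n$, use the coordinates $u=z_l$, $y=(z_j/z_l)_{j\in J(m,l)}$ and $y'=(z_j/z_l)_{j\in J(m+1,l)}$. After division by $u^{m+1}$, the truncation $Q^C$ is
\begin{align}
&P^{n-1}_m(y)+\eps_{m+1}u+\eps_{m-1}u^{-1}&&\text{for a suspension,}\label{TruncSusp}\\
&P^k_m(y)+u\,P^{n-1-k}_{m+1}(y')&&\text{for a join with }k(m,l)=k.\label{TruncJoin}
\end{align}

\section{Estimating the Betti numbers}\label{SecBetti}

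\subsection{Preliminaries}

Little is lost by restricting an ingredient to the torus.

\begin{lemma}\label{Torus}
Let $P$ be completely nondegenerate with Newton polytope $S^k_m$, where $k,m\geq1$. Then, with constants depending only on $k$,
$$\rho(V(P))=b(V_{\R\PP^k}(P))+\OO(m^{k-1}),\qquad b_*(V(P))=\OO(m^k).$$
\end{lemma}

\begin{proof}
We have $V(P)=M\setminus D$, where $M=V_{\R\PP^k}(P)$ and $D$ is the union of the $k+1$ sections of $M$ by coordinate hyperplanes. By nondegeneracy, $M$ is smooth, and each nonempty intersection of these sections is the real part of a smooth hypersurface of degree $m$ in some $\PP^j$ with $j\leq k-1$. So \eqref{SmithThom} and the Mayer--Vietoris sequence give $b_*(M)=\OO(m^k)$ and $b_*(D)=\OO(m^{k-1})$. Apply Lemma~\ref{Rank}(a), (c) and (d).
\end{proof}

\begin{remark}
It suffices that the ingredients be nondegenerate at real points. A small perturbation then makes each of the hypersurfaces above smooth over $\C$ without changing the topology of its real part, so the same bounds hold.
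\end{remark}

\subsection{Cycles in a suspension}

\begin{proposition}\label{Suspension}
Let $f$ be a real polynomial in $k\geq1$ variables with no singular zero in $T^k$. For all small enough $\eps,\eps'>0$, the manifold $W=V(f(y)+\eps u+\eps'u^{-1})$ satisfies
$$\rho_i(W)\geq\rho_i(V(f))+\rho_{i-1}(V(f))-2^{k+1}.$$
\end{proposition}

\begin{proof}
After rescaling $u$, the equation reads $f(y)=\eta(u+u^{-1})/2$ with $\eta=2\sqrt{\eps\eps'}$. Fix a collar $U\times[-\delta,\delta]$ of $f$. As $f$ has finitely many critical values, we may assume that $\pm\eta$ are regular values and that $\eta<\delta$. All solutions of the equation are then nonsingular. The projection $\pi:W\to T^k$ is proper, and it presents $W$ as the double of the region $\{|f|\geq\eta\}$. We lift cycles from $U$ to $W$ in two ways.

Over the collar, $W$ is the product of $U$ with the curve $v=\eta(u+u^{-1})/2$. For a cycle $\alpha$ in $U$, let $\iota\alpha$ be the sum of its two copies at the points $(v,u)=\pm(\eta,1)$. Sliding these points along the curve shows that
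$$\iota\alpha\cdot\iota\beta=0 .$$

If a cycle $\beta$ in $U$ bounds in $T^k$, choose a chain $\Gamma$ with $\partial\Gamma=\beta$, transverse to $\pi$, and put $\Sigma\beta=\pi^{-1}(\Gamma)$. This is a compact cycle of dimension $\dim\beta+1$, because $\pi$ is proper and its image misses $\beta$. If $\dim\alpha+\dim\beta=k-1$, the projection formula gives
$$\iota\alpha\cdot\Sigma\beta=\pi(\iota\alpha)\cdot\Gamma=\partial\big(\alpha\times[-\eta,\eta]\big)\cdot\Gamma=\big(\alpha\times[-\eta,\eta]\big)\cdot\partial\Gamma=\alpha\cdot\beta .$$
Here the first intersection number is taken in $W$, the last in $U$, and the others in $T^k$.

Now pair the $i$-cycles $\iota\alpha,\Sigma\alpha'$ of $W$ with the $(k-i)$-cycles $\Sigma\beta,\iota\beta'$. The matrix is block triangular:
$$\begin{pmatrix}(\alpha\cdot\beta)&0\\ *&(\alpha'\cdot\beta')\end{pmatrix}.$$
The only constraint is that $\beta$ and $\alpha'$ bound in $T^k$, a condition of codimension at most $b_*(T^k)=2^k$ on their classes. The diagonal blocks therefore have ranks at least $\rho_i(U)-2^k$ and $\rho_{i-1}(U)-2^k$.
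\end{proof}

\subsection{Cycles in a join}

\begin{proposition}\label{Join}
For $j=1,2$, let $f_j$ be a real polynomial in $k_j\geq1$ variables with no singular zero in $T^{k_j}$, and put $V_j=V(f_j)$. The manifold $W=V(f_1(y)+uf_2(y'))$ satisfies
$$\rho_i(W)\geq\sum_{j=0}^{i-1}\rho_j(V_1)\rho_{i-1-j}(V_2)-2^{k_2+1}b_*(V_1)-2^{k_1+1}b_*(V_2).$$
\end{proposition}

\begin{proof}
Allow $u$ to take the values $0$ and $\infty$:
$$\widetilde W=\{(y,y',[u_0:u_1])\in T^{k_1}\times T^{k_2}\times\R\PP^1:\ u_0f_1(y)+u_1f_2(y')=0\}.$$
This is a nonsingular hypersurface, the blow-up of $T^{k_1}\times T^{k_2}$ along $V_1\times V_2$. Take collars $U_j\times[-\delta,\delta]$ of the $f_j$. The part of $\widetilde W$ over the product of their interiors is $U_1\times U_2\times\mathcal M$, where
$$\mathcal M=\{(v_1,v_2,[u_0:u_1])\in(-\delta,\delta)^2\times\R\PP^1:\ u_0v_1+u_1v_2=0\}$$
is an open M\"obius band. Its core has self-intersection $1$, so $\rho(\mathcal M)=q$. Lemma~\ref{Rank}(b) and (c) give $\rho(\widetilde W)\geq q\,\rho(V_1)\rho(V_2)$. We recover $W$ by removing from $\widetilde W$ the disjoint submanifolds $\{u_1=0\}\cong V_1\times T^{k_2}$ and $\{u_0=0\}\cong T^{k_1}\times V_2$. Lemma~\ref{Rank}(d) concludes the proof.
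\end{proof}

\subsection{Adding up the cells}\label{SubsecCount}

Write $b^k_m=b(V_{\R\PP^k}(P^k_m))$, and let $Q_t$ be defined by \eqref{DefQ} and \eqref{DefNu}.

\begin{proposition}\label{Count}
There is a constant $K$, depending only on $n$, with the following property. If the $\eps_m$ are small enough, and then $t$ is small enough, we have
\begin{equation}\label{Key}
\rho(V(Q_t))\geq\sum_{m=1}^{d-2}\Big((1+q)\,b^{n-1}_m+q\sum_{k=1}^{n-2}b^k_m\,b^{n-1-k}_{m+1}\Big)-Kd^{n-1}\sum_{i=0}^{n-1}q^i .
\end{equation}
\end{proposition}

\begin{proof}
For each $m$, Lemma~\ref{Cells} provides one cell with truncation \eqref{TruncSusp}, and one with truncation \eqref{TruncJoin} for each $1\leq k\leq n-2$. All these cells are distinct. By Proposition~\ref{Suspension} and Lemma~\ref{Torus}, the suspension satisfies
$$\rho(V(Q^C))\geq(1+q)\,b^{n-1}_m-\OO(m^{n-2}).$$
Both $k$ and $n-1-k$ are at most $n-2$. So by Proposition~\ref{Join} and Lemma~\ref{Torus}, the join satisfies
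$$\rho(V(Q^C))\geq q\,b^k_m\,b^{n-1-k}_{m+1}-\OO(m^{n-2}).$$
The constants depend only on $n$. Sum these bounds using Lemma~\ref{Patchwork}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cooking}, except for its last sentence]
Let $Q^n_d$ be a small completely nondegenerate perturbation of $Q_t$ with Newton polytope $S^n_d$. By Lemma~\ref{Rank}(a), (c) and Lemma~\ref{Patchwork}(a),
$$b(V_{\R\PP^n}(Q^n_d))\geq\rho(V(Q^n_d))\geq\rho(V(Q_t)).$$
Inequality \eqref{Key} remains true if we lower the $i$-th coefficient of $b^k_m$ to its minimum with $x^k_im^k$. By hypothesis, this minimum is $x^k_im^k+\OO(m^{k-1})$. Since $\sum_{m\leq d-2}m^{n-1}=d^n/n+\OO(d^{n-1})$, the coefficient of $q^i$ in \eqref{Key} gives \eqref{MainFormula}.

If the ingredients are asymptotically maximal, evaluate \eqref{Key} itself at $q=1$. There $b^k_m=m^k+\OO(m^{k-1})$, so the $m$-th summand is $nm^{n-1}+\OO(m^{n-2})$. Hence $b_*(V_{\R\PP^n}(Q^n_d))\overset{n}{\geq}d^n$.
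\end{proof}

\subsection{The combinatorial case}

Let $\sum c_\lambda z^\lambda$ have Newton polytope $S^k_d$. A weight $\mu$ \emph{triangulates} its support if all cells are affinely independent and each single point is a cell. The convex hulls of the cells then form a convex triangulation whose vertices are the points of the support. Small changes of $\mu$ do not affect this triangulation.

Viro's theorem (\cite{Viro}, see also \cite[Chapter 11]{GKZ}) says that in this situation $\sum c_\lambda s^{\mu(\lambda)}z^\lambda$ is completely nondegenerate for small $s>0$, and that the topology of its real projective hypersurface depends only on the triangulation and on the signs of the $c_\lambda$. These are the polynomials \emph{obtained by combinatorial patchworking}.

Hardt's theorem \cite{Hardt} implies that the base of a semialgebraic family of sets has a finite semialgebraic partition such that the fibres over each part are homeomorphic.

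\begin{proof}[Proof of the last sentence of Theorem~\ref{Cooking}]
By Subsection~\ref{SubsecCount}, it suffices to satisfy \eqref{Key} with a polynomial obtained by combinatorial patchworking. We do so by making all the small parameters powers of a single one.

Write $\sum_{\lambda\in\Lambda}c_\lambda z^\lambda$ for \eqref{DefQ} with all $\eps_m=1$. Transport the weights of the ingredients to their blocks, and give the weight $0$ to the origin and to the constant ingredients. This defines $\mu:\Lambda\to\R$. After perturbing $\mu$ off the origin and multiplying it by a positive integer, we may assume that it is integer-valued and is not affine on any affinely dependent subset of $\Lambda$. Let $\chi$ be $1$ on the blocks with $k(m,l)=0$ and $0$ elsewhere, and put
$$Q_{s,\eps,t}=\sum_{\lambda\in\Lambda}c_\lambda\,s^{\mu(\lambda)}\eps^{\chi(\lambda)}t^{\nu(\lambda)}z^\lambda .$$
For small $s$, this is the polynomial $Q_t$ built from new ingredients, which have the same $b^k_m$ by Viro's theorem. So it satisfies \eqref{Key} for $0<t\ll\eps\ll s\ll1$, that is, when $s$, $\eps$, $t$ are chosen small enough in this order.

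By Hardt's theorem, the set of positive $(s,\eps,t)$ for which $Q_{s,\eps,t}$ satisfies \eqref{Key} is described by the signs of finitely many nonzero polynomials. For $t\ll\eps\ll s\ll1$, each of them has the sign of its lexicographically lowest term. It has the same sign at $(s,s^r,s^{r^2})$ if the integer $r$ exceeds its degree and $s$ is small. Thus for large $r$ and all small $s$, the polynomial
$$\sum_{\lambda\in\Lambda}c_\lambda s^{\omega(\lambda)}z^\lambda,\qquad\omega=\mu+r\chi+r^2\nu,$$
satisfies \eqref{Key}. It remains to check that $\omega$ triangulates $\Lambda$ for large $r$.

If $\omega$ is affine on a set for three values of $r$, then so is $\mu$. Hence the cells of $\omega$ are affinely independent for large $r$. The origin is a cell, being a vertex of $S^n_d$. Any other $\lambda\in\Lambda$ lies in a block $B$. By Lemma~\ref{Cells}, some $w$ selects a cell of $\nu$ on which $\chi$ is minimal exactly along $B$. Since $\mu$ triangulates $B$, some $w'$ selects the cell $\{\lambda\}$ of $\mu|_B$. For large $r$, the vector $r^2w+w'$ then selects the cell $\{\lambda\}$ of $\omega$.
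\end{proof}

\section{Large Betti numbers in every dimension and index}\label{SecApplications}

\subsection{Notation and known results}

Call $X_k(q)=\sum_ix^k_iq^i$ a \emph{profile} in dimension $k$ if $X_k(1)=1$ and some family of ingredients has $b^k_d=X_kd^k+\OO(d^{k-1})$. Such a family is asymptotically maximal. If $X_1,\ldots,X_{n-1}$ are profiles, then so is
\begin{equation}\label{Recursion}
X_n=\frac1n\Big((1+q)X_{n-1}+q\sum_{k=1}^{n-2}X_kX_{n-1-k}\Big).
\end{equation}
Indeed $X_n(1)=1$, so \eqref{SmithThom} forces equality in \eqref{MainFormula} up to $\OO(d^{n-1})$.

Let $A_n=\sum_ia^n_iq^i$. The classical formula for the Hodge numbers of a hypersurface \cite{DK} gives $n!\,a^n_i=\sum_{j=0}^i(-1)^j\binom{n+1}{j}(i+1-j)^n$. This is the number of permutations of $n$ letters with $i$ descents. Cutting a permutation at its largest letter shows that the $A_n$ satisfy \eqref{Recursion}. The polynomials $(y-1)\cdots(y-d)$ have profile $A_1=1$, so every $A_n$ is a profile, as first shown in \cite{IV}.

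Arnal's applications start from the profiles $A_3+\gamma(1-q)^2$ with $\gamma=\frac5{24}$ and $\gamma=-\frac1{24}$, which \cite[Subsection 5.2]{Arnal} attributes to \cite{Brugalle}. (The statement printed in \cite{Brugalle} records only the corresponding leading-order lower bounds on $b_0$ and $b_1$.) We do not reprove this input, and treat it as a hypothesis.

\subsection{Exceeding the Hodge numbers}

Given that input, the next statement is \cite[Theorem 1.3]{Arnal}. The proof below needs no computer check in low dimensions.

\begin{proposition}
Suppose that $A_3+\gamma(1-q)^2$ is a profile for some $\gamma>0$ and for some $\gamma<0$. Then for all $n\geq3$ and $0\leq i\leq n-1$, some profile in dimension $n$ has $x^n_i>a^n_i$.
\end{proposition}

\begin{proof}
Use \eqref{Recursion} with $X_k=A_k$ for all $k$ but one. If $A_{n-1}+R$ is a profile, so is $A_n+(1+q)R/n$. If $A_3+R$ is a profile, so is $A_5+2qR/5$. Put $p=n-1$ and $G_p=(1+q)^{p-2}(1-q)^2$. We obtain profiles $A_n+cG_p$ and, when $p\geq4$, profiles $A_n+c\,qG_{p-2}$, in both cases with $c$ of either sign. The coefficient of $q^i$ in $G_p$ is
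$$\binom pi\frac{(p-2i)^2-p}{p(p-1)}.$$
We are done unless $(p-2i)^2=p$. In that case $p\geq4$ and $0<i<p$, and the coefficient of $q^i$ in $qG_{p-2}$ is $\binom{p-2}{i-1}\frac{2}{(p-2)(p-3)}\neq0$.
\end{proof}

\subsection{The Gaussian limit}

The next statement is \cite[Theorem 1.4]{Arnal}. As there, we finish by Fourier inversion, but an induction replaces the study of random partitions.

\begin{proposition}
Let $X_1,\ldots,X_N$ be profiles, define the profiles $X_n$ for $n>N$ by \eqref{Recursion}, and put
$$\sigma^2=\frac{2}{(N+1)(N+2)}\Big(\frac14+\sum_{k=1}^N\sum_{i=0}^{k-1}x^k_i\Big(i-\frac{k-1}2\Big)^2\Big).$$
Then, uniformly in $m\in\Z$,
$$x^n_m=\frac1{\sigma\sqrt{2\pi n}}\exp\Big(-\frac{(m-\frac{n-1}2)^2}{2n\sigma^2}\Big)+o(n^{-1/2}).$$
\end{proposition}

\begin{proof}
Put $L=N+1$, $\phi_1(\theta)=\cos(\theta/2)$ and $\phi_{k+1}(\theta)=e^{-\mathrm i(k-1)\theta/2}X_k(e^{\mathrm i\theta})$. These functions are real by Poincar\'e duality, and $|\phi_k|\leq1$. Relation \eqref{Recursion} becomes
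\begin{equation}\label{Phi}
\phi_{n+1}=\frac1n\sum_{k=1}^n\phi_k\phi_{n+1-k}\qquad(n\geq L).
\end{equation}
Write $\phi_k=1-v_k\theta^2/2+\OO(\theta^4)$. The definition of $\sigma$ says that $\sum_{k\leq L}v_k=\sigma^2\sum_{k\leq L}k$. By \eqref{Phi} we have $v_{n+1}=\frac2n\sum_{k\leq n}v_k$, so $v_k=\sigma^2k$ for all $k>L$.

For $\tau>0$, put $\psi_k=|\phi_k(\theta)|e^{k\tau\theta^2/2}$, and suppose that
\begin{equation}\label{Start}
\psi_1+\cdots+\psi_L\leq L,\qquad\psi_k\leq1\quad\text{for }L<k\leq2L .
\end{equation}
Then $\psi_k\leq1$ for all $k>L$. Indeed, for $n\geq2L$, induction and \eqref{Phi} give
$$n\psi_{n+1}\leq2(\psi_1+\cdots+\psi_L)+(n-2L)\leq n .$$
If $\phi_1,\ldots,\phi_L$ are positive at $\theta$, then so are all the $\phi_k$, and the same argument works with every inequality reversed.

For small $|\theta|$, the Taylor expansions show that \eqref{Start} holds if $\tau<\sigma^2$, and that its reverse holds if $\tau>\sigma^2$. Therefore $\phi_{n+1}(\xi/\sqrt n)\to e^{-\sigma^2\xi^2/2}$ for every $\xi\in\R$.

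For $0<|\theta|\leq\pi$ we have $|\phi_1|<1$, and hence $|\phi_k|<1$ for $k>L$. By compactness away from $0$ and the previous paragraph near $0$, \eqref{Start} holds on all of $[-\pi,\pi]$ for some $\tau>0$. So $|\phi_{n+1}(\xi/\sqrt n)|\leq e^{-\tau\xi^2/2}$ for $n\geq L$ and $|\xi|\leq\pi\sqrt n$. By dominated convergence, the functions $\phi_{n+1}(\xi/\sqrt n)$, cut off to this interval, tend to $e^{-\sigma^2\xi^2/2}$ in $L^1(\R)$. The claim now follows from
$$\sqrt n\,x^n_m=\frac1{2\pi}\int_{-\pi\sqrt n}^{\pi\sqrt n}\phi_{n+1}(\xi/\sqrt n)\,e^{-\mathrm i\xi(m-\frac{n-1}2)/\sqrt n}\,d\xi .\qedhere$$
\end{proof}

For the profiles $A_1$, $A_2$, $A_3+\gamma(1-q)^2$ one finds $\sigma^2=\frac1{12}+\frac\gamma5$. The two values of $\gamma$ above give $\sigma^2=\frac18$ and $\sigma^2=\frac3{40}$, which is \cite[Theorem 1.5]{Arnal}.

\section{Conclusion}\label{SecConclusion}

Inequality \eqref{Key} holds in each degree, with a constant that does not depend on the ingredients. Theorem~\ref{Cooking} therefore remains true, with the same proof, if the errors $\OO(d^{k-1})$ and $\OO(d^{n-1})$ are replaced by $o(d^k)$ and $o(d^n)$ throughout. This is the form in which the bounds of \cite{Bihan1,Bihan2,Brugalle} are stated, so they can be used as inputs directly.

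\end{document}
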